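\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Strichartz estimates of Schippa and Schnaubelt for fully anisotropic Maxwell equations with rough coefficients. The coefficients are frozen on small space-time regions. For the frozen systems, dispersion follows from an elementary bound for sublevel sets of quartic polynomials in the plane, with no analysis of the curvature or the singularities of the Fresnel surface. The proof covers all symmetric, uniformly positive definite permittivities and permeabilities with first derivatives in $L^1_tL^\infty_x$.
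\end{abstract}

\title[Strichartz estimates for anisotropic Maxwell equations]{Strichartz estimates for anisotropic Maxwell equations: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

In a linear medium with \emph{permittivity} $\eps$ and \emph{permeability} $\mu$, an electromagnetic field $u=(\mathcal E,\mathcal H)$ evolves according to
\begin{equation}\label{eq:Maxwell}
\left\{\begin{aligned}
\partial_t(\eps\mathcal E)&=\nabla\times\mathcal H-\mathcal J_e, &\qquad \nabla\cdot(\eps\mathcal E)&=\rho_e,\\
\partial_t(\mu\mathcal H)&=-\nabla\times\mathcal E-\mathcal J_m, &\qquad \nabla\cdot(\mu\mathcal H)&=\rho_m,
\end{aligned}\right.
\end{equation}
where $(t,x)\in[0,T]\times\R^3$. The divergence equations define the \emph{charges} $\rho_{em}=(\rho_e,\rho_m)$. The evolution equations, which contain the \emph{currents} $\mathcal J_e$ and $\mathcal J_m$, take the form
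\[
Pu=\begin{pmatrix}\mathcal J_e\\-\mathcal J_m\end{pmatrix},\qquad
P=\begin{pmatrix}-\partial_t(\eps\,\cdot)&\nabla\times\\ \nabla\times&\partial_t(\mu\,\cdot)\end{pmatrix}.
\]
Throughout, $\eps(t,x)$ and $\mu(t,x)$ are real symmetric $3\times3$ matrices such that
\begin{equation}\label{eq:Ellipticity}
\Lambda^{-1}\le\eps(t,x)\le\Lambda,\qquad \Lambda^{-1}\le\mu(t,x)\le\Lambda
\end{equation}
for a constant $\Lambda\ge1$.

In two dimensions, and for partially anisotropic media in three dimensions, Strichartz estimates for rough coefficients were obtained by diagonalizing the system, see \cite{SS2d,Schippa}. A medium with diagonal $\eps$ and $\mu$ is \emph{fully anisotropic} if the three ratios $\eps_i/\mu_i$ are distinct. Its wave vectors at a fixed time frequency then form the Fresnel surface. This surface has four conical points, which obstruct a smooth diagonalization, and its Gaussian curvature vanishes along curves; see \cite{MS} for a detailed description. For constant coefficients and zero charges, Liess \cite{Liess} proved that solutions decay at the rate $|t|^{-1/2}$. This rate leads to the exponents
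\begin{equation}\label{eq:Admissible}
2\le p,q\le\infty,\qquad \frac2p+\frac1q\le\frac12,\qquad \rho=3\Big(\frac12-\frac1q\Big)-\frac1p.
\end{equation}
Schippa and Schnaubelt \cite{SS} established Strichartz estimates in this range for fully anisotropic media with rough coefficients. Theirs is the only proof known to us. It passes to phase space by the FBI transform, reduces the system to a scalar problem, and estimates a Fourier extension operator by complex interpolation. Three parts of the Fresnel surface are treated separately, with a further dyadic decomposition at the conical points.

Our purpose is to give a simpler proof, which also yields a stronger statement. We write $\partial=(\partial_t,\nabla)$, $D'=-i\nabla$, $\langle D'\rangle=(1-\Delta)^{1/2}$, $L^p_TL^q=L^p(0,T;L^q(\R^3))$, and $u_0=u(0)$.

\begin{theorem}\label{thm:Main}
Let $T,\delta>0$. Assume \eqref{eq:Ellipticity} and $\partial(\eps,\mu)\in L^1_TL^\infty$, and let $p,q,\rho$ be as in \eqref{eq:Admissible}. Then every field $u\in L^\infty_TL^2$ with $Pu\in L^1_TL^2$ satisfies
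\begin{equation}\label{eq:Main}
\|\langle D'\rangle^{-\rho-\frac1{2p}-\delta}u\|_{L^p_TL^q}
\lesssim\|u_0\|_{L^2}+\|Pu\|_{L^1_TL^2}+\|\rho_{em}\|_{L^4_TH^{-7/8}}.
\end{equation}
Only $\Lambda$, $T$, $\delta$, and a bound for $\|\partial(\eps,\mu)\|_{L^1_TL^\infty}$ enter the constant.
\end{theorem}

\begin{corollary}\label{cor:SS}
In the setting of Theorem \ref{thm:Main}, let $0<s\le1$ and $\sigma=-\frac12+\frac{s-2}8$. Then
\begin{equation}\label{eq:SS}
\begin{split}
\|\langle D'\rangle^{-\rho+\frac{s-2}{2p}-\delta}u\|_{L^p_TL^q}
&\lesssim\|u_0\|_{L^2}+\|Pu\|_{L^1_TL^2}\\
&\quad+\|\rho_{em}(0)\|_{H^\sigma}+\|\partial_t\rho_{em}\|_{L^1_TH^\sigma}.
\end{split}
\end{equation}
\end{corollary}

\begin{proof}
The operator $\langle D'\rangle^{(s-1)/(2p)}$ is bounded on $L^q$. Since $\sigma>-\frac78$, the last term of \eqref{eq:Main} is at most $T^{1/4}(\|\rho_{em}(0)\|_{H^\sigma}+\|\partial_t\rho_{em}\|_{L^1_TH^\sigma})$.
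\end{proof}

The main result of Schippa and Schnaubelt, \cite[Theorem~1.1]{SS}, is \eqref{eq:SS} for diagonal $\eps,\mu\in C^s$ with uniformly separated ratios $\eps_i/\mu_i$ and $\partial(\eps,\mu)\in L^2_TL^\infty$. Their Theorem~1.2 is the case $s=1$ for $C^1$ coefficients that take this diagonal form in an orthonormal $C^1$ frame. Corollary \ref{cor:SS} contains both theorems. It does not require $\eps$ and $\mu$ to commute or to have separated eigenvalues. Moreover, for $s<1$ the loss $\frac1{2p}$ in \eqref{eq:Main} is smaller than the loss $\frac{2-s}{2p}$ in \eqref{eq:SS}.

The proof has two parts. For constant coefficients, a radial integration reduces the decay along the ray $x=t\nu$ to the integrability of negative powers of $|Q(\nu\cdot\xi,\xi)|$, where $Q(\tau,\xi)$ is the quartic Fresnel polynomial. The main observation is that the restriction of $Q(\nu\cdot\xi,\xi)$ to any plane orthogonal to $\nu$ has an elliptic leading part, because the propagating modes have nonzero speeds. This fact alone gives decay $|t|^{-\kappa}$ for every $\kappa<\frac12$, uniformly over all media satisfying \eqref{eq:Ellipticity}.

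In the second part we freeze the coefficients. Suppose they are Lipschitz, and consider frequency $\lambda$ and a space-time region of size $h$. Over the time $h$, the spatial cutoff causes an error of relative size $1$, and freezing causes one of relative size $\lambda h^2$. So we take $h=\lambda^{-1/2}$. Adding up $\lambda^{1/2}$ time intervals in $L^p$ produces the loss $\frac1{2p}$.

Several ingredients come from earlier work. Frequency-dependent time intervals were used by Bahouri and Chemin \cite{BC} and Tataru \cite{Tataru1}, and their adaptation to an $L^1L^\infty$ norm of the coefficients is taken from \cite{Tataru3}. As in \cite{SS}, we control the stationary modes by the charges and interpolate between $L^4L^\infty$ and the energy estimate. Radial integration is the classical method of plane waves \cite{John}. For the wave equation, Klainerman and Wang \cite{KW} also derive decay from the measure of a set of directions, with crystal optics as their motivation. Lemma \ref{lem:Quartic} belongs to the circle of uniform sublevel set estimates studied in \cite{CCW,Gressman} and uses the one-dimensional bound that is standard there. We have not found the lemma, or its application to \eqref{eq:Maxwell}, in the literature.

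We do not recover Liess's endpoint $\kappa=\frac12$, nor the auxiliary estimate \cite[Theorem~3.2]{SS} for merely H\"older coefficients. Neither is needed for Theorem \ref{thm:Main}. The quasilinear application in \cite{SS} is not revisited.

\smallskip

\emph{Outline of the paper.} Section \ref{sec:Constant} contains the sublevel set bound and the uniform estimates for constant coefficients. In Section \ref{sec:Variable} we freeze the coefficients and prove Theorem \ref{thm:Main}.

\section{Uniform estimates for constant coefficients}\label{sec:Constant}

We work with $w=(\eps\mathcal E,\mu\mathcal H)$, so that $u=bw$ for $b=\diag(\eps^{-1},\mu^{-1})$. For $z=(z_1,z_2)$ with values in $\C^3\times\C^3$, put
\[
\ell(\xi)z=(\xi\times z_2,-\xi\times z_1),\qquad L=\ell(\nabla)=i\ell(D'),\qquad
\Div z=(\nabla\cdot z_1,\nabla\cdot z_2).
\]
Then \eqref{eq:Maxwell} reads
\begin{equation}\label{eq:System}
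\partial_tw=L(bw)+f,\qquad \Div w=\rho_{em},
\end{equation}
where $f=-(\mathcal J_e,\mathcal J_m)$ and hence $|f|=|Pu|$. In this section $b$ is a constant real symmetric matrix with $\Lambda^{-1}\le b\le\Lambda$. All implicit constants depend on $b$ only through $\Lambda$.

Let $\xi\ne0$, and let $\pi_\xi$ be the Euclidean orthogonal projection onto the four-dimensional space $V_\xi=\{z\in\C^6:\xi\cdot z_1=\xi\cdot z_2=0\}$. The matrix $\ell(\xi)$ is real symmetric, and $\ell(\xi)^2=|\xi|^2\pi_\xi$. Therefore $A(\xi)=\ell(\xi)b$ has range $V_\xi$ and is self-adjoint for the inner product $\langle z,z'\rangle_b=\langle bz,z'\rangle$. It thus has the double eigenvalue $0$ and four nonzero real eigenvalues $\omega_1(\xi),\dots,\omega_4(\xi)$, counted with multiplicity, whose eigenvectors lie in $V_\xi$. For $z\in V_\xi$ with $|z|=1$, we have $|A(\xi)z|=|\xi|\,|\pi_\xi bz|$ and $\Lambda^{-1}\le\langle bz,z\rangle\le|\pi_\xi bz|\le\Lambda$. It follows that
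\begin{equation}\label{eq:Speeds}
\Lambda^{-1}|\xi|\le|\omega_j(\xi)|\le\Lambda|\xi|.
\end{equation}
The polynomial $\det(\tau+A(\xi))$ is divisible by $\tau^2$, so
\[
Q(\tau,\xi)=\tau^{-2}\det(\tau+A(\xi))=\prod_{j=1}^4(\tau+\omega_j(\xi))
\]
is a real homogeneous polynomial of degree four.

Let $\Pi(\xi)$ be the projection onto $V_\xi$ that is orthogonal for $\langle\cdot,\cdot\rangle_b$. It commutes with $A(\xi)$ and is homogeneous of degree zero. The propagating modes with frequencies at most $2\lambda$ evolve by convolution with
\[
K_\lambda(t,x)=(2\pi)^{-3}\int_{|\xi|\le2\lambda}e^{i(x\cdot\xi+tA(\xi))}\,\Pi(\xi)\,d\xi.
\]

\begin{proposition}\label{prop:Dispersive}
For $0<\kappa<\frac12$, $\lambda>0$, $t\neq0$, and $x\in\R^3$, we have
\[
|K_\lambda(t,x)|\lesssim_\kappa\lambda^{3-\kappa}|t|^{-\kappa}.
\]
\end{proposition}

The proof rests on the following lemma, in which $B$ is the closed unit disc of $\R^2$. Nothing is assumed about the terms of lower order.

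\begin{lemma}\label{lem:Quartic}
Let $F$ be a real polynomial of degree four on $\R^2$ whose homogeneous part of degree four satisfies $|F_4(y)|\ge|y|^4$. Then
\begin{equation}\label{eq:Sublevel}
|\{y\in B:|F(y)|\le\eta\}|\le C\eta^{1/2}\log(2/\eta),\qquad 0<\eta\le1,
\end{equation}
with an absolute constant $C$. Consequently, $\int_B|F|^{-\kappa}\,dy\le C_\kappa$ for $0<\kappa<\frac12$.
\end{lemma}

\begin{proof}
Let $G$ be a real polynomial of degree at most four. Each line parallel to the $y_i$-axis splits into at most four intervals on which $G$ is monotone. On such a line, $\int_{\{|G|\le\alpha\}}|\partial_iG|\,dy_i\le8\alpha$. For measurable $Y\subset\R^2$ and $\alpha,\beta>0$, Fubini's theorem then gives
\begin{equation}\label{eq:Monotone}
|\{y\in Y:|G|\le\alpha,\ |\partial_iG|\ge\beta\}|\le\frac{8\alpha}{\beta}\diam Y.
\end{equation}

Next, set $Y_r=B$ for $r\ge1$ and
\[
Y_r=\{y\in B:|\nabla F(y)|\le r^3,\ |\nabla^2F(y)|\le r^2\}\qquad\text{for }0<r<1.
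\]
We claim that $\diam Y_r\le2r$. Let $r<1$ and $y,y+de\in Y_r$, where $|e|=1$ and $d>0$. The polynomial $g(s)=F(y+se)$ satisfies
\[
2F_4(e)\,d^3=\frac d2\big(g''(0)+g''(d)\big)-\big(g'(d)-g'(0)\big),
\]
since the right-hand side vanishes for $1,s,s^2,s^3$ and equals $2d^3$ for $s^4$. Hence $2d^3\le dr^2+2r^3$, which forces $d\le2r$.

The disc $B$ is covered by $Y_{\eta^{1/4}}$, which has area $O(\eta^{1/2})$, and the $O(\log(2/\eta))$ sets $Y_{2r}\setminus Y_r$ with $r=2^k\eta^{1/4}<1$, $k=0,1,\dots$. For these $r$ we have $\eta^{1/2}r\le r^3$. So at a point of $Y_{2r}\setminus Y_r$ where $|F|\le\eta$, one of two alternatives holds:
\begin{itemize}
\item[(a)] $|F|\le\eta$ and $|\nabla F|>\eta^{1/2}r$;
\item[(b)] $|\nabla F|\le\eta^{1/2}r$ and $|\nabla^2F|>r^2$.
\end{itemize}
We apply \eqref{eq:Monotone} on $Y_{2r}$, with $G=F$ in case (a) and $G=\partial_1F,\partial_2F$ in case (b). Both times $\alpha/\beta\lesssim\eta^{1/2}/r$, and $\diam Y_{2r}\le4r$. The points in question therefore have area $O(\eta^{1/2})$, which proves \eqref{eq:Sublevel}. The integral bound follows by summing over dyadic values of $\eta$.
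\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Dispersive}]
Put $\nu=x/t$ and $F(\xi)=Q(\nu\cdot\xi,\xi)$. For real $a\neq 0$, an integration by parts shows that
\[
\Big|\int_0^{2\lambda}e^{ira}r^2\,dr\Big|\lesssim\lambda^3\min(1,|\lambda a|^{-1})\le\lambda^{3-\kappa}|a|^{-\kappa}.
\]
We use polar coordinates $\xi=r\theta$. For each fixed $\theta$, we compute the radial integral in a $b$-orthonormal eigenbasis of $A(\theta)$; no regularity of this basis in $\theta$ is needed. We obtain
\[
|K_\lambda(t,x)|\lesssim\lambda^{3-\kappa}|t|^{-\kappa}\int_{\mathbb S^2}d(\theta)^{-\kappa}\,d\theta,
\qquad d(\theta)=\min_j|\nu\cdot\theta+\omega_j(\theta)|.
\]
If $d(\theta)\le1$, then by \eqref{eq:Speeds} all four factors $\nu\cdot\theta+\omega_j(\theta)$ of $F(\theta)$ are bounded by $1+2\Lambda$, so that $|F(\theta)|\lesssim d(\theta)$. Thus $d^{-\kappa}\lesssim1+|F|^{-\kappa}$ on the whole sphere.

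Choose orthonormal coordinates $\xi=(y,\zeta)\in\R^2\times\R$ in which $\nu$ lies on the $\zeta$-axis. For every $\zeta$, the part of degree four of $y\mapsto F(y,\zeta)$ is $F(y,0)$, and \eqref{eq:Speeds} gives
\[
|F(y,0)|=\prod_{j=1}^4|\omega_j(y,0)|\ge\Lambda^{-4}|y|^4.
\]
So Lemma \ref{lem:Quartic} applies to $\Lambda^4F(\cdot,\zeta)$. By homogeneity,
\[
\int_{\mathbb S^2}|F|^{-\kappa}\,d\theta=(3-4\kappa)\int_{|\xi|\le1}|F|^{-\kappa}\,d\xi
\le3\int_{-1}^1\int_B|F(y,\zeta)|^{-\kappa}\,dy\,d\zeta\lesssim_\kappa1.\qedhere
\]
\end{proof}

The usual $TT^*$ argument (cf.\ \cite{KT}) now bounds the propagating modes, while the divergence controls the stationary ones. We abbreviate $\Pi=\Pi(D')$.

\begin{proposition}\label{prop:Constant}
Let $\lambda\ge1$, $\delta>0$, and let $I=[t_0,t_1]$ have length at most one. Suppose that $v\in W^{1,1}(I;L^2)$ has spatial frequencies in $\{|\xi|\le2\lambda\}$, and let $g=\partial_tv-L(bv)$. Then
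\begin{align}
\|\Pi v\|_{L^4(I;L^\infty)}&\lesssim_\delta\lambda^{\frac54+\delta}\big(\|v(t_0)\|_{L^2}+\|g\|_{L^1(I;L^2)}\big),\label{eq:Propagating}\\
\|(1-\Pi)v(t)\|_{L^\infty}&\lesssim\lambda^{\frac12}\|\Div v(t)\|_{L^2},\qquad t\in I.\label{eq:Stationary}
\end{align}
\end{proposition}

\begin{proof}
We may assume $\delta<\frac14$. Let $\kappa=\frac12-2\delta$, and let $W(t)$ be convolution with $K_\lambda(t,\cdot)$. For the inner product $\int\langle\cdot,\cdot\rangle_b\,dx$ we have $W(t)W(t')^*=W(t-t')$. Since $|t|^{-\kappa}\in L^2(-1,1)$, Proposition \ref{prop:Dispersive} and Young's inequality in time give
\[
\Big\|\int_0^1W(t)W(t')^*G(t')\,dt'\Big\|_{L^4(0,1;L^\infty)}\lesssim\lambda^{\frac52+2\delta}\|G\|_{L^{4/3}(0,1;L^1)}.
\]
By duality, $\|W(t)z\|_{L^4(0,1;L^\infty)}\lesssim\lambda^{5/4+\delta}\|z\|_{L^2}$. Now \eqref{eq:Propagating} follows by applying Minkowski's inequality to
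\[
\Pi v(t)=W(t-t_0)v(t_0)+\int_{t_0}^tW(t-t')g(t')\,dt'.
\]

Because $1-\Pi(\xi)$ vanishes on $V_\xi$, we have
\[
|(1-\Pi(\xi))\hat v|\lesssim|(1-\pi_\xi)\hat v|=|\xi|^{-1}|\widehat{\Div v}|.
\]
The Cauchy--Schwarz inequality and $\int_{|\xi|\le2\lambda}|\xi|^{-2}\,d\xi\lesssim\lambda$ yield \eqref{eq:Stationary}.
\end{proof}

\section{Proof of the Strichartz estimates for variable coefficients}\label{sec:Variable}

We now adopt the hypotheses of Theorem \ref{thm:Main} and allow constants to depend on the quantities listed there. Let $w$, $b$, and $f$ be as in \eqref{eq:System}, and set
\[
m(t)=1+\|\partial b(t)\|_{L^\infty},\qquad E=\|u_0\|_{L^2}+\|f\|_{L^1_TL^2},\qquad N=E+\|\rho_{em}\|_{L^4_TH^{-7/8}}.
\]
Since $\partial b=-b\,\partial(b^{-1})\,b$, we have $\int_0^Tm\,dt\lesssim1$. We use the continuous representative of $b$. It satisfies
\begin{equation}\label{eq:Oscillation}
|b(t,x)-b(t',x)|\le\Big|\int_{t'}^tm\Big|,\qquad |b(t,x)-b(t,y)|\le m(t)|x-y|,
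\end{equation}
the second inequality for almost every $t$. By \eqref{eq:System}, $w\in L^\infty_TL^2\cap W^{1,1}(0,T;H^{-1})$. So $w$ is weakly continuous in $L^2$, and in particular $u_0=b(0)w(0)$ is defined.

Fix a radial $\phi\in C_c^\infty(\R^3;[0,1])$ that equals $1$ on $\{|\xi|\le1\}$ and vanishes on $\{|\xi|\ge2\}$. For $\lambda\ge1$, let $S_\lambda=\phi(D'/\lambda)$. This is convolution with $k_\lambda=\lambda^3k(\lambda\,\cdot)$ for a Schwartz function $k$.

We begin with the energy estimate, and include the classical proof by mollification \cite{Friedrichs}.

\begin{proposition}\label{prop:Energy}
For all $t\in[0,T]$ we have $\|w(t)\|_{L^2}\lesssim E$.
\end{proposition}

\begin{proof}
The function $z=S_\lambda w$ solves $\partial_tz=L(bz)+S_\lambda f+L[S_\lambda,b]w$. The commutator has the kernel $k_\lambda(x-y)(b(t,y)-b(t,x))$, whose gradient in $x$ is bounded by
\[
m(t)\big(|x-y|\,|\nabla k_\lambda(x-y)|+|k_\lambda(x-y)|\big).
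\]
Hence $\|L[S_\lambda,b]w\|_{L^2}\lesssim m\|w\|_{L^2}$, uniformly in $\lambda$. As $L$ is skew-symmetric and $bz\in H^1$ for almost every $t$, we find
\[
\frac d{dt}\int\langle bz,z\rangle\,dx\lesssim\big(\|f\|_{L^2}+m\|w\|_{L^2}\big)\|z\|_{L^2}.
\]
Therefore $\|z(t)\|_{L^2}\lesssim E+\int_0^tm\|w\|_{L^2}\,dt'$. Let $\lambda\to\infty$ and apply Gronwall's inequality.
\end{proof}

Theorem \ref{thm:Main} will follow from an endpoint estimate at bounded frequencies.

\begin{proposition}\label{prop:Endpoint}
For $\lambda\ge1$ and $\delta>0$ we have $\|S_\lambda u\|_{L^4_TL^\infty}\lesssim\lambda^{\frac{11}8+\delta}N$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:Endpoint}}
Let $h=\lambda^{-1/2}$. We divide $[0,T]$ into $O(\lambda^{1/2})$ intervals $I$ such that
\begin{equation}\label{eq:Intervals}
|I|\le\int_Im\,dt\le h.
\end{equation}
Fix one of them, $I=[t_0,t_1]$. For $n\in\Z^3$, define
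\[
\chi_n(x)=\phi(x/h-n),\qquad b_n=b(t_0,hn),\qquad v_n=S_\lambda(\chi_nw),
\]
and let $\Pi_n$ be the projection associated with $b_n$ in Section \ref{sec:Constant}. The sets $\{\chi_n=1\}$ cover $\R^3$. The balls $B_n=\{|x-hn|\le2h\}$ contain the supports of the $\chi_n$ and have bounded overlap. From \eqref{eq:Oscillation}, \eqref{eq:Intervals}, and $m\ge1$ we get
\begin{equation}\label{eq:Frozen}
|b(t,x)-b_n|\le3h\,m(t)\qquad\text{for $x\in B_n$ and almost every $t\in I$.}
\end{equation}

\smallskip
\emph{Step 1: The propagating modes.}
By \eqref{eq:System}, the function $g_n=\partial_tv_n-L(b_nv_n)$ equals
\[
g_n=S_\lambda(\chi_nf)-S_\lambda\big(\ell(\nabla\chi_n)bw\big)+LS_\lambda\big(\chi_n(b-b_n)w\big).
\]
We have $|\nabla\chi_n|\lesssim h^{-1}$ and $\|LS_\lambda\|_{L^2\to L^2}\lesssim\lambda=h^{-2}$. Together with \eqref{eq:Frozen}, this gives
\[
\|g_n(t)\|_{L^2}\lesssim\|f(t)\|_{L^2(B_n)}+h^{-1}m(t)\|w(t)\|_{L^2(B_n)}.
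\]
We apply \eqref{eq:Propagating} to each $v_n$ and sum the squares. Minkowski's inequality and the bounded overlap yield
\begin{equation}\label{eq:Step1}
\begin{split}
\big\|\sup_n\|\Pi_nv_n\|_{L^\infty}\big\|_{L^4(I)}
&\le\Big(\sum_n\|\Pi_nv_n\|_{L^4(I;L^\infty)}^2\Big)^{1/2}\\
&\lesssim\lambda^{\frac54+\delta}\Big(\|w(t_0)\|_{L^2}+\int_I\Big(\|f\|_{L^2}+\frac mh\|w\|_{L^2}\Big)dt\Big)\\
&\lesssim\lambda^{\frac54+\delta}E,
\end{split}
\end{equation}
where the last line uses \eqref{eq:Intervals} and Proposition \ref{prop:Energy}.

\smallskip
\emph{Step 2: The stationary modes.}
Since $h^{-1}\le\lambda$, the operator $\chi_nS_\lambda$ maps $L^2$ to $H^j$ with norm $O(\lambda^j)$ for $j=0,1$, and hence for $j=\frac78$. By duality, $\|S_\lambda(\chi_n\rho_{em})\|_{L^2}\lesssim\lambda^{7/8}\|\rho_{em}\|_{H^{-7/8}}$. The product rule then shows that
\[
\|\Div v_n(t)\|_{L^2}\lesssim\lambda^{\frac78}\|\rho_{em}(t)\|_{H^{-7/8}}+\lambda^{\frac12}\|w(t)\|_{L^2}.
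\]
From \eqref{eq:Stationary} we conclude that
\begin{equation}\label{eq:Step2}
\sup_n\|(1-\Pi_n)v_n(t)\|_{L^\infty}\lesssim\lambda^{\frac{11}8}\|\rho_{em}(t)\|_{H^{-7/8}}+\lambda E.
\end{equation}

\smallskip
\emph{Step 3: Return to $u$.}
Given $x$, choose $n$ with $\chi_n(x)=1$. Since $u=bw$,
\[
(S_\lambda u-bv_n)(t,x)=\int k_\lambda(x-y)\big[b(t,y)-\chi_n(y)b(t,x)\big]w(t,y)\,dy.
\]
The bracket is bounded, vanishes at $y=x$, and has Lipschitz constant $O(m(t)/h)$ in $y$. It is therefore $O\big((m(t)|x-y|/h)^{1/4}\big)$. We have $h^{-1/4}=\lambda^{1/8}$ and $\||\cdot|^{1/4}k_\lambda\|_{L^2}\lesssim\lambda^{5/4}$. By the Cauchy--Schwarz inequality, the integral is $O(\lambda^{11/8}m(t)^{1/4}E)$. In combination with \eqref{eq:Step2}, this gives
\[
\|S_\lambda u(t)\|_{L^\infty}\lesssim\sup_n\|\Pi_nv_n(t)\|_{L^\infty}
+\lambda^{\frac{11}8}\big(m(t)^{\frac14}E+\|\rho_{em}(t)\|_{H^{-7/8}}\big)
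\]
for almost every $t\in I$. We integrate the fourth power over $I$, insert \eqref{eq:Step1}, and sum over the $O(\lambda^{1/2})$ intervals. The result is
\[
\|S_\lambda u\|_{L^4_TL^\infty}^4\lesssim\lambda^{\frac12}\lambda^{5+4\delta}E^4
+\lambda^{\frac{11}2}\Big(E^4\int_0^Tm\,dt+\|\rho_{em}\|_{L^4_TH^{-7/8}}^4\Big)
\lesssim\lambda^{\frac{11}2+4\delta}N^4.
\]
This proves Proposition \ref{prop:Endpoint}. \qed

\subsection{Conclusion of the proof of Theorem \ref{thm:Main}}
Decompose $u=\sum_\lambda u_\lambda$, where $u_1=S_1u$ and $u_\lambda=(S_\lambda-S_{\lambda/2})u$ for $\lambda=2,4,8,\dots$. By \eqref{eq:Admissible}, we have $\vartheta=4/p\in[0,1]$, and there is $r\in[2,\infty]$ with $1/q=(1-\vartheta)/r$. Proposition \ref{prop:Endpoint} with $\delta/2$ in place of $\delta$, and Proposition \ref{prop:Energy} with Bernstein's inequality, give
\[
\|u_\lambda\|_{L^4_TL^\infty}\lesssim\lambda^{\frac32-\frac18+\frac\delta2}N,\qquad
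\|u_\lambda\|_{L^\infty_TL^r}\lesssim\lambda^{\frac32-\frac3r}N.
\]
H\"older's inequality now implies
\[
\|u_\lambda\|_{L^p_TL^q}\le\|u_\lambda\|_{L^4_TL^\infty}^{\vartheta}\|u_\lambda\|_{L^\infty_TL^r}^{1-\vartheta}
\lesssim\lambda^{\frac32-\frac3q-\frac1{2p}+\frac\delta2}N=\lambda^{\rho+\frac1{2p}+\frac\delta2}N.
\]
By the frequency localization of $u_\lambda$, it follows that
\[
\|\langle D'\rangle^{-\rho-\frac1{2p}-\delta}u_\lambda\|_{L^p_TL^q}\lesssim\lambda^{-\frac\delta2}N.
\]
Summing over dyadic $\lambda\ge1$ proves \eqref{eq:Main}. \qed

\end{document}
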